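\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\Tc}{T_{\mathrm{c}}}
\newcommand{\Sph}{\mathrm{S}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Null}{\mathcal{N}}
\newcommand{\Red}{\mathcal{R}}
\newcommand{\Val}{\mathcal{V}}
\newcommand{\Cen}{\mathcal{Z}}
\newcommand{\tP}{\widetilde{P}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\git}{/\!\!/}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Rad}{\operatorname{Rad}}
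\newcommand{\divi}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}

\newtheorem{theorem}{Theorem}
\newtheorem*{LocStrThm}{Local Structure Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Orbit spaces on arbitrary homogeneous varieties]
{The orbit space \\ of a maximal compact subgroup \\ on an arbitrary homogeneous variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
Let $X=G/H$ be any homogeneous variety of a connected complex reductive group, and let $K\subset G$ be a maximal compact subgroup. We show that $X/K$ is semialgebraically homeomorphic to the product of a face of the cone of central valuations and a space without boundary, which is the orbit space of a canonical subquotient of~$X$. For spherical $X$ the second factor is a point, and we recover a theorem of Timashev. We also prove that $X/K$ is semialgebraically homeomorphic to a Euclidean space or a half-space if and only if certain GIT quotients are products of a complete flag variety and an affine space. This always happens in complexity at most one, and can fail in every higher complexity.
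\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $G$ be a connected reductive complex algebraic group, with a maximal compact subgroup $K$ and a Borel subgroup~$B$. By a theorem of Karpelevich and Mostow, a homogeneous variety $X=G/H$ is a $K$-equivariant vector bundle over one of its $K$-orbits. Hence $X/K$ is a topological cone, usually a singular one.

The picture is much simpler if $X$ is \emph{spherical}, i.e., contains an open $B$-orbit. The following statement was conjectured by Batyrev, see~\cite{BHHK}, and proved by Timashev with the help of Brion's description of the moment map~\cite{Brion}.

\begin{theorem}[\cite{Tim}]\label{t:Tim}
If $X$ is spherical, then $X/K$ is homeomorphic to the valuation cone of~$X$.
\end{theorem}

Thus in the spherical case $X/K$ is a Euclidean space if $H$ contains a maximal unipotent subgroup of~$G$, and a half-space otherwise.

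\subsection{}

Our aim is to remove the assumption of sphericity. Its failure is measured by the \emph{complexity} $c$ of~$X$, the codimension of a general $B$-orbit. For $c>0$ the moment map no longer separates the $K$-orbits: the orbit space is assembled from a family of GIT quotients, whose general member has dimension~$c$.

For torus actions this point of view goes back to Goresky and MacPherson~\cite{GM}. Orbit spaces of torus actions of complexity one were studied by Karshon and Tolman~\cite{KT} and by S\"u\ss~\cite{Suess}, among others. Representations of tori whose orbit space is a manifold were treated by Styrt~\cite{Styrt} and by Ayzenberg and Gorchakov~\cite{AG}. We are not aware of comparable results for non-spherical actions of general reductive groups.

\subsection{}

Call a simple root $\alpha$ \emph{free} if the general orbits of the minimal parabolic subgroup $P_\alpha$ in $X$ have larger dimension than those of~$B$. Let $S$ be the set of free roots and $P\supseteq B$ the corresponding parabolic subgroup. The free roots cut out a face $\Val_X$ of Knop's cone of central valuations. The group $P$ has an open orbit in~$X$, and we call the quotient of this orbit by the radical of $P$ the \emph{core} $X^\flat$ of~$X$. It is homogeneous under a semisimple group, with a maximal compact subgroup~$K^\flat$. Our first result (Theorem~\ref{t:main}) is that, for every $H$, there is a semialgebraic homeomorphism
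$$X/K\approx\Val_X\times X^\flat/K^\flat,$$
in which the second factor has no boundary. Moreover, $X/K$ has no boundary exactly when $H$ contains a conjugate of the unipotent radical of the parabolic subgroup opposite to~$P$. If $X$ is spherical, then $P=B$, the core is a point, and $\Val_X$ is the valuation cone. So we obtain a new proof of Theorem~\ref{t:Tim}, with a semialgebraic homeomorphism.

Our second result (Theorem~\ref{t:crit}) is a necessary and sufficient condition for $X/K$ to be semialgebraically homeomorphic to a convex polyhedral cone. For reductive $H$ it says that the GIT quotients of $G/B$ by $H$, for all linearizations in the relative interior of the $H$-effective cone, are again \emph{complete flag varieties}. When the condition holds,
$$X/K\approx\Val_X\times\RR^{|S|+2c}.$$
It is automatic for $c\le1$. As a consequence, the orbit space of any smooth $G$-variety of complexity at most one is a topological manifold with boundary (Theorem~\ref{t:one}). The bound on $c$ is sharp (Example~\ref{e:sharp}).

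Our homeomorphisms are not canonical, and we do not consider the finer form of Batyrev's conjecture, which concerns orbit types.

\subsection{}

In \S\ref{s:prelim} we fix notation and reduce the study of orbit spaces to torus actions on affine varieties. The theorems are stated and proved in~\S\ref{s:res}, and \S\ref{s:ex} contains examples.

\section{Preliminaries}\label{s:prelim}

\subsection{}\label{ss:not}

We write $B=TU$, where $U$ is the unipotent radical and $T$ is a maximal torus such that $\Tc=T\cap K$ is maximal compact in~$T$. For a subgroup $M\subseteq G$ we put $K_M=K\cap M$, and define $B_M$, $U_M$ likewise. Unipotent radicals carry the subscript~$\ru$, and $P^-$ is the parabolic subgroup opposite to~$P$. The associated bundle over $G/H$ with fiber $N$ is denoted by $G\times^HN$. Varieties are irreducible. We call a variety \emph{factorial} if it is smooth, quasiaffine, and has trivial Picard group.

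Orbit spaces of compact groups on quasiprojective varieties are regarded as semialgebraic sets, by means of real invariant polynomials. The sign $\approx$ stands for a semialgebraic homeomorphism. A convex polyhedral cone which is not a vector space is the epigraph of a piecewise linear function, hence is $\approx$ a closed half-space. We say that a space \emph{has boundary} if some open subset of it is homeomorphic to a closed half-space.

A semialgebraic set is \emph{conical} if it is $\approx$ the open cone over a compact polyhedron. The following cancellation property is essentially due to Morton~\cite{Morton}. It is false for arbitrary homeomorphisms.

\begin{proposition}\label{p:cancel}
If $C_1,C_2$ are conical and $C_1\times\RR^k\approx C_2\times\RR^k$, then $C_1\approx C_2$.
\end{proposition}

\begin{proof}
Let $C_i$ be the cone over $\Pi_i$. The one-point compactification of $C_i\times\RR^k$ is the join $\Sph^k*\Pi_i$. Semialgebraically homeomorphic compact polyhedra are PL homeomorphic~\cite{SY}. So it suffices to show that a PL homeomorphism $h:\Sph^k*\Pi_1\to\Sph^k*\Pi_2$ forces $\Pi_1$ and $\Pi_2$ to be PL homeomorphic. We use induction on the dimension of the join, and then on $\dim\Pi_i$.

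The link of a point of $\Sph^k$ is $\Sph^{k-1}*\Pi_i$, and all other links have the form $\Sph^k*\Pi'$. If $h(\Sph^k)$ meets $\Sph^k$, we compare links and apply the first induction. Otherwise the same comparison shows that each $\Pi_i$ is a suspension $\Sph^0*\Pi_i'$, and the second induction applies to $\Sph^{k+1}*\Pi'_i$.
\end{proof}

Let $\widehat X\to X$ be a $G$-equivariant principal bundle under a torus $\widehat T$ of dimension~$k$, with $X$ smooth and quasiprojective. The associated line bundles carry $K$-invariant semialgebraic Hermitian metrics, namely ratios of Fubini--Study metrics. Hence
\begin{equation}\label{eq:bundle}
\widehat X/(K\times\widehat T_{\mathrm c})\approx X/K\times\RR^k.
\end{equation}

\subsection{}\label{ss:val}

Let $X$ be a smooth $G$-variety. Its complexity $c$ is the transcendence degree of $\CC(X)^B$. The weights of the $B$-semi-invariant rational functions form a lattice~$\Lambda$, whose rank $r$ is the \emph{rank} of~$X$. A valuation $v$ of $\CC(X)$ is \emph{central} if it is trivial on $\CC(X)^B$. Its value on a $B$-semi-invariant function then depends only on the weight, which defines $\bar v\in\Hom(\Lambda,\RR)$. A \emph{central divisor} is a $B$-stable prime divisor with central valuation.

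By results of Knop (\cite{Knop}, \cite[\S\S20--22]{book}), the central $G$-invariant $\QQ$-valued valuations are multiples of valuations of $G$-stable divisors on birational models. The map $v\mapsto\bar v$ identifies them with the rational points of a cosimplicial cone $\Cen_X\subseteq\Hom(\Lambda,\RR)$, which contains the image of the antidominant Weyl chamber.

By Rosenlicht's theorem, a simple root $\alpha$ is free if and only if $\CC(X)^{P_\alpha}\ne\CC(X)^B$. (This is one of the cases in the analysis of $P_\alpha$-orbits in~\cite{KnopB}.) Then there is $\phi\in\CC(X)^B$ with $e_{-\alpha}\phi\ne0$, where $e_{-\alpha}$ is a root vector. The function $e_{-\alpha}\phi$ is $B$-semi-invariant of weight $-\alpha$, and $v(e_{-\alpha}\phi)\ge v(\phi)=0$ for central $G$-invariant~$v$. Thus the set $S$ of free roots lies in $\Lambda$, and
$$\Val_X=\Cen_X\cap S^\perp$$
is a face of~$\Cen_X$. Let $P=LP_\ru\supseteq B$ be the parabolic subgroup whose Levi subgroup $L\supseteq T$ has simple roots~$S$. The cocharacters of the center of $L$ span $S^\perp$, and the antidominant ones lie in~$\Val_X$. Therefore $\Val_X$ spans $S^\perp$, and $\dim\Val_X=r-|S|$.

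A $P$-invariant rational function is invariant under every $P_\alpha$, hence under~$G$. So if $X$ is homogeneous, it contains an open $P$-orbit, and the core $X^\flat$ is defined. It is homogeneous under $P/\Rad P$, and $K^\flat$ is the image of~$K_L$.

We use the theorem of Brion, Luna and Vust in two forms; see \cite[Thms.\,4.6, 4.7]{book}.

\begin{LocStrThm}
\textup{(i)} Let $f\in\CC[X]$ be $B$-semi-invariant, and let $P_1=L_1(P_1)_\ru$ be the stabilizer of the line $\CC f$. Then $X_f\simeq(P_1)_\ru\times Z_1$ for a closed $L_1$-stable subvariety $Z_1\subseteq X_f$, called a BLV-slice.

\textup{(ii)} For any closed $G$-stable subvariety $O\subseteq X$ there are a parabolic subgroup $P_1\supseteq B$ and a $P_1$-stable affine open subset $(P_1)_\ru\times Z_1$ meeting $O$, with $L_1$-stable $Z_1$, such that $[L_1,L_1]$ acts trivially on $O\cap Z_1$.
\end{LocStrThm}

\subsection{}\label{ss:model}

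Let $X=G\times^HN$, where $N$ is an $H$-module; the main case is $N=0$. By the Borel--Tits theorem, $H$ lies in a parabolic subgroup $Q=MQ_\ru$ with $H_\ru\subseteq Q_\ru$. After conjugation we may assume that $Q\supseteq B^-$, that $M$ contains $T$ and a Levi subgroup $R$ of~$H$, and that $K_R$ is maximal compact in~$R$. Exponentiating $R$-stable complements to $\mathfrak h_\ru$ along the central series of $\mathfrak q_\ru$, we get
$$X=G\times^QY,\qquad Y=Q\times^HN\simeq M\times^RV,\qquad V=\mathfrak q_\ru/\mathfrak h_\ru\oplus N.$$
We call $Y$ an \emph{affine model} of~$X$. Since $G=KQ$ and $K\cap Q=K_M$, we have $X/K\approx Y/K_M$. The preimage of the open $B$-orbit of $G/Q$ is $Q^-_\ru\times Y$. So the $M$-variety $Y$ has the same complexity and rank as~$X$, and its central divisors are the nonempty intersections of $Y$ with those of~$X$.

Let $A_{\mu,\chi}\subseteq\CC[M\times V]$ be the space of $(B_M\times R)$-semi-invariants of weight $(\mu,\chi)$. The variety $\Proj\bigoplus_{n\ge0}A_{n\mu,n\chi}$ is a GIT quotient of $(B_M\backslash M)\times V$ by~$R$. We call it an \emph{inner quotient} if $(\mu,\chi)$ lies in the relative interior of the cone spanned by all weights of nonzero semi-invariants. If $H$ is reductive and $N=0$, one can take $Y=X$, and these are quotients of $B\backslash G$ by~$H$.

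It will be convenient to make $X$ factorial. Replace $G$ by a finite cover with trivial Picard group, and embed $H$ in $\widehat G=G\times(\CC^\times)^k$ by means of $k$ generators of its character group. All characters of $H$ extend to~$\widehat G$. Hence $\widehat X=\widehat G\times^HN$ has trivial Picard group, and so is factorial, as is its affine model~$\widehat Y$. We call $\widehat X$ the \emph{factorial cover} of~$X$. It is a torus bundle over $X$ with the same field of Borel invariants, the same free roots, and (for $N=0$) the same core. Invariant valuations extend from $X$ to $\widehat X$ \cite[Cor.\,19.6]{book}, and $\Cen_{\widehat X}$ contains all cocharacters of $(\CC^\times)^k$. Hence there is a linear isomorphism
\begin{equation}\label{eq:cover}
\Val_{\widehat X}\simeq\Val_X\times\RR^k.
\end{equation}
The weight spaces of $\CC[\widehat Y]^{U_M}$ are the spaces $A_{\mu,\chi}$.

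\subsection{}\label{ss:KN}

Let $Y$ be a closed stable subvariety of a module over a reductive group~$M$, with a $K_M$-invariant Hermitian product. Its moment map is given by $\langle\Phi_Y(y),\xi\rangle=(y|\xi y)$, $\xi\in i\kk_M$. By Kempf--Ness theory \cite{Schwarz}, \cite{Sjamaar}, the set $\Phi_Y^{-1}(0)$ meets exactly the closed orbits, the stabilizers of its points in $K_M$ are maximal compact in those in~$M$, and
$$\Phi_Y^{-1}(0)/K_M\approx Y\git M.$$
The same holds for GIT quotients of the product of $Y$ with a projective variety. The map $Y\to(i\kk_M)^*\times Y\git M$ is proper. If $M=T$, then $\Phi_Y$ maps $Ty/\Tc$ bijectively onto the relative interior of the cone spanned by the weights of~$y$ \cite[4.2]{Fulton}.

The first part of the next proposition is a semialgebraic form of the Karpelevich--Mostow theorem. The second comes from symplectic implosion~\cite{GJS}.

\begin{proposition}\label{p:KN}
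\textup{(i)} For $X$ as in \textup{\ref{ss:model}}, the space $X/K$ is conical.

\textup{(ii)} If $M$ is connected, then $Y/K_M\approx(\Spec\CC[Y]^{U_M})/\Tc$ for any affine $M$-variety~$Y$.
\end{proposition}

\begin{proof}
(i) Embed $M$ in $\SL_n$ so that $K_M\subseteq\SU_n$, and let $\pi(g)$ be the orthogonal projection of $g^*g$ to $i\kk_M$. If $g^*g=\exp\xi$, then $\pi(g)$ is the gradient at $\xi$ of the strictly convex superlinear function $\tr\exp\xi$ on $i\kk_M$. So $\pi$ induces $K_M\backslash M\approx i\kk_M$. The zero level of the moment map for the right action of $R$ is $M_0=\pi^{-1}(i\kk_R^\perp)$. Thus $M/R\approx M_0/K_R$, whence $Y\approx M_0\times^{K_R}V$ and $Y/K_M\approx(i\kk_R^\perp\oplus V)/K_R$.

(ii) Let $\omega_j$ generate the monoid of dominant weights, and let $v=\sum v_j\in\bigoplus V(\omega_j)$ be a sum of highest weight vectors of length one. Then $\Omega=\overline{Mv}=K_M\overline{Tv}$ is the spectrum of $\CC[M/U_M]$, and $\Spec\CC[Y]^{U_M}=(Y\times\Omega)\git M$. Here $T$ acts through $\Omega$, by scaling the summands. We have $\Phi_\Omega(\sum c_jv_j)=\sum|c_j|^2\omega_j$, and this identifies $\overline{Tv}/\Tc$ with the dominant chamber. The stabilizer of $\sum|c_j|^2\omega_j$ in $K_M$ moves $\sum c_jv_j$ within its $\Tc$-orbit. Hence $\Phi_\Omega$ induces a proper bijection $\Omega/\Tc\to(i\kk_M)^*$. The quotient of $\{\Phi_Y+\Phi_\Omega=0\}$ by $K_M\times\Tc$ is therefore $Y/K_M$.
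\end{proof}

\section{Main results}\label{s:res}

\subsection{}\label{ss:main}

We begin with the product decomposition.

\begin{theorem}\label{t:main}
For any homogeneous variety $X=G/H$ we have
$$X/K\approx\Val_X\times X^\flat/K^\flat.$$
The space $X^\flat/K^\flat$ has no boundary. The cone $\Val_X$ is a vector space if and only if $H$ contains a conjugate of~$P^-_\ru$.
\end{theorem}

\begin{corollary}
The space $X/K$ has no boundary if and only if $H$ contains a conjugate of~$P^-_\ru$.
\end{corollary}

The proof compares $X$ with the complement of its central divisors. Removing these divisors replaces some half-lines in the orbit space by lines (Proposition~\ref{p:split}), and what remains is a single $P$-orbit (Proposition~\ref{p:orbit}).

Let $X$ be a factorial $G$-variety. The equations $f_i$ of its central divisors are $B$-semi-invariant. Their weights $\lambda_i$ and the corresponding valuations $v_i$ satisfy $\bar v_i(\lambda_j)=\delta_{ij}$, so there are at most $r$ of them. Put $f=\prod f_i$, and let
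$$X_f\simeq\tP_\ru\times Z,\qquad\tP=\tL\tP_\ru,$$
be given by the first form of the Local Structure Theorem.

\begin{proposition}\label{p:div}
Central divisors are $P$-stable. All other $B$-stable prime divisors are $P_\beta$-stable for every simple root $\beta\notin S$. Moreover $\tL=LL_0$, where $L_0$ is a semisimple normal subgroup of $\tL$ acting trivially on~$Z$.
\end{proposition}

\begin{proof}
If $D$ is central, then $\CC(X)^B$ embeds in $\CC(D)^B$ by restriction. So the $B$-orbits in $D$ have dimension at most $\dim X-c-1$. If $P_\alpha$ moves~$D$, then the general $P_\alpha$-orbit meets $D$ and has dimension at most $\dim X-c$. Thus $\alpha\notin S$. If $D$ is not central, then it is a component of the divisor of a $B$-invariant function, and this function is $P_\beta$-invariant for $\beta\notin S$.

In particular $P\subseteq\tP$. If $\beta\notin S$ is a simple root of $\tL$, then $P_\beta$ preserves all $B$-stable divisors. Hence $\beta$ is orthogonal to $\Lambda$, and so to~$S$. These $\beta$ are therefore the simple roots of a normal subgroup~$L_0$. It acts trivially on $\CC[Z]$, whose highest weights lie in~$\Lambda$.
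\end{proof}

The next statement is the main technical tool.

\begin{proposition}\label{p:fields}
Let $Z$ be a quasiaffine $G$-variety such that each simple root is either free or belongs to a simple factor acting trivially. Let $\nn_1,\nn_2,\dots$ be finite-dimensional $G$-modules of derivations of $\CC[Z]$, almost all zero, with $[\nn_j,\nn_j]\subseteq\nn_{2j}$. Then no nonzero element of any $\nn_j$ annihilates $\CC[Z]^U$.
\end{proposition}

\begin{proof}
Suppose that the annihilator $\mathfrak a$ of $\CC[Z]^U$ in $\nn_j$ is nonzero, with $j$ maximal. It is $B$-stable. We show that it is $P_\alpha$-stable for every free root~$\alpha$. Then it is $G$-stable, so it annihilates $\CC[Z]$, which is absurd.

Let $e_+,h,e_-$ be the $\mathfrak{sl}_2$-triple of $\alpha$, acting on the field $\FF$ of $(P_\alpha)_\ru$-invariants in $\CC(Z)$. Choose $\phi\in\CC(Z)^B$ with $\psi=e_-\phi\ne0$. Then $e_+\psi=0$ and $h\psi=e_+e_-\psi=-2\psi$. Evaluating on $\phi,\psi,e_-\psi$, we see that $e_+,h,e_-$ are linearly independent over~$\FF$. The field $\FF$ has transcendence degree one over $\CC(Z)^U$, the fraction field of $\CC[Z]^U$. So every derivation of $\FF$ killing $\CC[Z]^U$ lies in $\FF e_+$.

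The annihilator $\mathfrak a'\subseteq\mathfrak a$ of $\FF$ in $\nn_j$ is $P_\alpha$-stable. Suppose that $\mathfrak a'\neq\mathfrak a$, and let $\xi\in\mathfrak a$ represent a $B$-eigenvector of $\mathfrak a/\mathfrak a'$, of $h$-weight~$n$. Then $\xi$ preserves $\FF$ and acts on it as $ae_+$, where $a\ne0$, $e_+a=0$, and $ha=(n-2)a$. On $\FF$ we find
\begin{align*}
[e_-,\xi]&=(e_-a)e_+-ah,\\
[e_-,[e_-,\xi]]&=(e_-^2a)e_+-2(e_-a)h-2ae_-,\\
[\xi,[e_-,\xi]]&=2(n-1)a^2e_+.
\end{align*}
The second expression is nonzero, and $\xi$ is a highest weight vector in the finite-dimensional $\mathfrak{sl}_2$-module $\nn_j/\mathfrak a'$. Hence $n\ge2$. The third expression now gives a nonzero element of $\nn_{2j}$ killing $\CC[Z]^U$, contrary to the choice of~$j$.
\end{proof}

\begin{proposition}\label{p:orbit}
If $X$ is factorial and homogeneous, then $X_f$ is a single $P$-orbit.
\end{proposition}

\begin{proof}
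By Proposition~\ref{p:div}, the groups $P$ and $\tP$ have the same orbits in~$X_f$. Let $O$ be one of them. It suffices to prove that $\overline O$ is $P_\beta$-stable for each simple root $\beta\notin S$, for then $\overline O=X$.

Apply the second form of the Local Structure Theorem to the $\tL$-variety $Z$ and to $\overline O\cap Z$. We obtain an open subset $(P_1)_\ru\times Z_1\subseteq X_f$ meeting~$O$, where $B\subseteq P_1\subseteq\tP$, the slice $Z_1$ is affine, and $G_1=[L_1,L_1]$ fixes $O\cap Z_1$ pointwise. Take $o\in O\cap Z_1$ and consider the $G_1$-module
$$N_o=T_oX/T_oO=T_oZ_1/T_o(O\cap Z_1).$$
There is a $G_1$-morphism $Z_1\to T_oZ_1$ which is \'etale at~$o$, and $T_oZ_1$ is the sum of $N_o$ and a trivial module. So every subgroup of $G_1$ has general orbits of the same dimension in $Z_1$ and in~$N_o$. A simple root of $G_1$ lying in $S$ is free for $Z_1$, because $\CC(Z_1)=\CC(X)^{(P_1)_\ru}$. Hence it is free for~$N_o$. The other simple roots of $G_1$ belong to $L_0$. Thus Proposition~\ref{p:fields} applies to $N_o$, with $\nn_1$ the constant vector fields and $\nn_j=0$ for $j>1$.

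Let $w\in N_o$ be the image of the value of the vector field $e_{-\beta}$ at~$o$, and let $I\subseteq\CC[Z_1]$ be the ideal of $\overline O\cap Z_1$. Taking the term of degree $d$ at $o$ gives a surjection of $G_1$-modules $I^d\to\CC[N_o]_d$. Since $I$ is $L_1$-stable, $\CC[N_o]_d^{U\cap G_1}$ is spanned by the images $p$ of the $B_{L_1}$-semi-invariants $\phi\in I^d$. Regard such a $\phi$ as a $B$-semi-invariant rational function on~$X$. The components of $\divi\phi$ through $o$ are not central, so $e_{-\beta}$ is tangent to them. Hence $e_{-\beta}\phi/\phi$ is regular at~$o$, and $e_{-\beta}\phi$ vanishes at $o$ to order at least~$d$. Its term of degree $d-1$ is $\partial_wp$, so $\partial_wp=0$.

By Proposition~\ref{p:fields}, $w=0$. Therefore $\pp_\beta$ is tangent to $O$ at all points of $B(O\cap Z_1)$, which is dense in~$O$.
\end{proof}

Now let $Y=M\times^RV$ be factorial, with $m$ central divisors. Apply the construction preceding Proposition~\ref{p:div} to the $M$-variety~$Y$. Denote the resulting BLV-slice by $F$, the Levi subgroup acting on it by $M_F$, and put $K_F=K\cap M_F$. The variety $F$ is affine and factorial, and has no central divisors.

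\begin{proposition}\label{p:split}
There is a semialgebraic set $\Xi$ such that
$$Y/K_M\approx\Xi\times\RR_{\ge0}^m,\qquad F/K_F\approx\Xi\times\RR_{>0}^m.$$
The space $F/K_F$ has dimension $2c+r$ and has no boundary.
\end{proposition}

\begin{proof}
We have $\Lambda=\Lambda'\oplus\bigoplus\mathbb Z\lambda_i$, where $\Lambda'=\bigcap\ker\bar v_i$. A semi-invariant of weight $\mu$ is divisible by $f_i$ exactly $\bar v_i(\mu)$ times. Hence
\begin{equation}\label{eq:poly}
\CC[Y]^{U_M}=A'[f_1,\dots,f_m],\qquad A:=\CC[F]^{U\cap M_F}=A'[f_1^{\pm1},\dots,f_m^{\pm1}]
\end{equation}
are a polynomial ring and a Laurent polynomial ring over the sum $A'$ of the weight spaces with weights in~$\Lambda'$. The torus $\Hom(\Lambda,\CC^\times)$ splits accordingly. The first claim follows from Proposition~\ref{p:KN}(ii), with $\Xi=(\Spec A')/\Tc$.

Put $W=\Spec A$ and replace $T$ by $\Hom(\Lambda,\CC^\times)$. Then $\dim W=c+r$, so $W/\Tc$ has dimension $2c+r$. The ring $A$ is factorial, and its homogeneous prime elements are the equations of the Borel-stable prime divisors of~$F$. We claim that
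\begin{equation}\label{eq:nofix}
\text{no divisor of $W$ is fixed pointwise by a nontrivial subtorus of $T$.}
\end{equation}
Indeed, suppose that a cocharacter $\gamma\ne0$ fixes the divisor of a prime element $a$ pointwise. Then $a$ is homogeneous, and every homogeneous element prime to $a$ has $\gamma$-weight zero. So the $a$-adic valuation of a homogeneous element is proportional to its $\gamma$-weight, and $a$ defines a central divisor of~$F$. This is impossible.

Let $D$ be a component of the locus where $W$ is singular or the action is not free. Let $k\geq1$ be its codimension and $T_D$ the largest subtorus fixing it pointwise. As $D$ embeds in $W\git T_D$, we have $\dim T_D\le k$. Together with \eqref{eq:nofix} this shows that the codimension $2k-\dim T_D$ of $D/\Tc$ in $W/\Tc$ is at least two. Thus $W/\Tc$ is a manifold outside a subset of codimension at least two, and has no boundary.
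\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Both sides of the asserted homeomorphism are conical. By \eqref{eq:bundle}, \eqref{eq:cover} and Proposition~\ref{p:cancel}, we may replace $X$ by its factorial cover. We use the notation $f,\tP,Z$ for $X$, and $m,F$ for its affine model~$Y$. Put $d=r-|S|$.

\emph{Step 1: the slice.} By Propositions \ref{p:div} and~\ref{p:orbit}, the group $L$ is transitive on $Z\simeq X_f/P_\ru$, and $X^\flat$ is the quotient of $Z$ by the connected center of~$L$. The highest weights of $\CC[Z]$ generate $\Lambda$, so this center acts through a torus of dimension $\dim S^\perp=d$. Thus \eqref{eq:bundle} applies to $Z\to X^\flat$.

By Proposition~\ref{p:orbit} again, the image of $X_f$ in $G/Q$ is the open $\tP$-orbit, so $X_f=\tP\times^{\tP\cap Q}Y_f$. Here $\tP\cap Q=(\tL\cap Q)(\tP_\ru\cap M)$. The function $f|_Y$ is an equation of the union of the central divisors of~$Y$, and the stabilizer of its line, being determined by the weight, is $\tP\cap M$. So $Y_f\simeq(\tP_\ru\cap M)\times F$. Dividing by $\tP_\ru$, we get $Z\simeq\tL\times^{\tL\cap Q}F$. Therefore
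\begin{equation}\label{eq:slice}
F/K_F\approx Z/K_L\approx\RR^d\times X^\flat/K^\flat.
\end{equation}
By Proposition~\ref{p:split}, $X^\flat/K^\flat$ has no boundary.

\emph{Step 2: $\Val_X=S^\perp$ if and only if $P_\ru^-$ has a fixed point in~$X$.} If there is a fixed point, then $\CC[X]\subseteq\CC[G/P^-_\ru]$. A cocharacter $\zeta$ of the center of $L$, acting on the right, grades this algebra so that the isotypic component of highest weight $\mu$ has degree $\langle\zeta,\mu\rangle$. The lowest degree of a function is a central invariant valuation. So $\zeta\in\Val_X$, and $\Val_X=S^\perp$.

Conversely, let $\Val_X=S^\perp$. Choose $\zeta$ as above, positive on the roots of~$P_\ru$. The filtrations of $\CC[X]$ by the valuations $\pm\zeta$ consist of $G$-submodules, and so are opposite to each other. Hence assigning degree $\langle\zeta,\mu\rangle$ to the isotypic component of highest weight $\mu$ is an algebra grading. It gives a $\CC^\times$-action commuting with $G$ on an affine embedding of~$X$, and so on~$X$. Combining it with $\zeta$, we get an action $\tau$ for which a function of $T$-weight $\eta$ in that component has degree $\langle\zeta,\mu-\eta\rangle$. Then $\CC[X]^{P_\ru}$ has degree zero, while $\pp^-_\ru\CC[X]$ lies in positive degrees. So $\tau$ preserves the fibers of $X_f\to Z$, which are $P_\ru$-orbits. The stabilizer in $\CC^\times\ltimes P_\ru$ of a point of such a fiber contains a maximal torus, so $\tau$ has a fixed point. All of $\pp^-_\ru\CC[X]$ vanishes at this point, which is therefore fixed by~$P_\ru^-$.

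\emph{Step 3: the case of a fixed point.} Let $\iota$ be the evaluation map from $X$ to the dual of the irreducible $G$-module generated by~$f$. Suppose that $\iota(x)$ is a lowest weight vector for some $x\in X$. Then $G_x\subseteq\tP^-$, and $f(gx)\ne0$ exactly for $g\in\tP\tP^-$. So we may take $Z=\tP^-x$, and
\begin{equation}\label{eq:ind}
X=G\times^{\tP^-}Z,\qquad X/K\approx Z/K_L.
\end{equation}
This applies when $P_\ru^-\supseteq\tP^-_\ru$ fixes $x$. In that case the theorem follows from \eqref{eq:slice} and Step~2.

\emph{Step 4: if $m=0$, then $P^-_\ru$ has a fixed point.} Let $x\in Y$. Since $f$ has no zeros on $Y\supseteq U^-x$, it is constant on $U^-x$. So $g\mapsto f(gx)$ is right $U^-$-invariant on $BU^-$, and thus on~$G$. Hence $\iota(x)$ is a lowest weight vector, and \eqref{eq:ind} holds.

Let $\beta$ be a simple root which is not a root of $\tL$. The divisor of a $B_{\tL}$-semi-invariant $\phi\in\CC[Z]$ is cut out on $Z$ by non-central $B$-stable divisors of~$X$. So it is stable under the root subgroup of~$-\beta$. This subgroup is unipotent, and therefore fixes~$\phi$. Apply Proposition~\ref{p:fields} to the $\tL$-variety $Z$, with $\nn_j$ the images of the components of the standard grading of $\widetilde\pp^-_\ru$. We find that $e_{-\beta}$ acts trivially on~$Z$. These vectors generate $\widetilde\pp^-_\ru$ as an ideal of $\widetilde\pp^-$. Hence $P^-_\ru\subseteq L_0\tP^-_\ru$ acts trivially on~$Z$.

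\emph{Step 5: the case of no fixed point.} Now $m>0$, and $\Val_X$ is $\approx$ a half-space of dimension~$d$. By Proposition~\ref{p:split} and~\eqref{eq:slice},
$$X/K\times\RR^m\approx F/K_F\times\RR^m_{\ge0}\approx X^\flat/K^\flat\times\RR^d\times\RR^m_{\ge0}\approx\Val_X\times X^\flat/K^\flat\times\RR^m.$$
It remains to cancel $\RR^m$.
\end{proof}

\subsection{}\label{ss:crit}

Next we determine when the orbit space is as simple as in the spherical case. By a complete flag variety we mean that of an arbitrary semisimple group; a point is allowed.

\begin{theorem}\label{t:crit}
Let $X$ be a homogeneous variety, or more generally a homogeneous vector bundle, and let $Y$ be any affine model of~$X$. The following conditions are equivalent:
\begin{enumerate}
\item\label{i:cone} $X/K$ is semialgebraically homeomorphic to a Euclidean space or to a closed half-space;
\item\label{i:flag} every inner quotient of $Y$ is the product of a complete flag variety and an affine space.
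\end{enumerate}
If they hold and $X$ is homogeneous, then $X/K\approx\Val_X\times\RR^{|S|+2c}$.
\end{theorem}

By \eqref{eq:bundle} and Proposition~\ref{p:cancel}, condition \eqref{i:cone} is unchanged on passing to the factorial cover, which we do. Let $F$, $A$, $W$ be as in Proposition~\ref{p:split} and its proof. Replace $M_F$ by its quotient acting faithfully on $F$, and write $T$, $B$ for the corresponding maximal torus and Borel subgroup. By Proposition~\ref{p:div}, all simple roots of $M_F$ are now free, so they lie in~$\Lambda$. The common kernel of $\Lambda$ in $T$ is then central and acts trivially on $\CC[F]$. Thus $\Lambda$ is the whole character lattice of~$T$.

We recall the variation of GIT quotients of~$W$. Let $a_j$ be homogeneous generators of $A$, of weights~$\mu_j$. Let $\Cone\subseteq\Lambda_\RR$ be the cone spanned by all $\mu_j$, and $\Cone(w)$ the cone spanned by those with $a_j(w)\ne0$. Fix a finite arrangement of rational hyperplanes, including the root hyperplanes, such that all $\Cone(w)$ and the annihilators of all stabilizers $\ttt_y$, $y\in F$, are unions of its relatively open cells. The cells in $\Cone$ of codimension $0$ and $1$ are called \emph{chambers} and \emph{walls}.

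For $\mu\in\Cone$, the open set $W^\mu=\{w\mid\mu\in\Cone(w)\}$ depends only on the cell of~$\mu$. It has a good quotient $\Red_\mu=W^\mu\git T$, which equals $\Proj\bigoplus A_{n\mu}$ for rational~$\mu$. This is a normal variety, projective with connected fibers over $\Red_0=V\git R$. By \ref{ss:model} and \eqref{eq:poly}, the inner quotients are the $\Red_\mu$ with $\mu$ in the interior of~$\Cone$; their function field is $\CC(W)^T$. If $\mu$ lies in the closure of the cell of $\mu'$, then the inclusion $W^{\mu'}\subseteq W^\mu$ gives a projective surjection $\Red_{\mu'}\to\Red_\mu$.

Put $\Phi=\sum|a_j|^2\mu_j$. The orbit of $w$ is closed in $W^\mu$ exactly when $\mu$ is in the relative interior of $\Cone(w)$. Hence, by~\ref{ss:KN}, the map $\Phi^{-1}(\mu)/\Tc\to\Red_\mu$ is bijective.

The divisors $D(\mu)$ in the next proof are those of Altmann and Hausen~\cite{AH}.

\begin{proposition}\label{p:Pic}
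Suppose that the natural birational maps identify the $\Red_\mu$, for $\mu$ in all chambers, with one smooth variety~$\Red$. Then there is a rational piecewise linear homeomorphism
$$(\varepsilon,\delta):\Lambda_\RR\longrightarrow\RR^{r-\rho}\times\Pic(\Red)_\RR,\qquad\rho=\dim\Pic(\Red)_\RR,$$
such that $\Cone$ is the preimage under $\delta$ of the effective cone. For rational $\mu\in\Cone$, the class $\delta(\mu)$ is semiample and defines the morphism $\Red\to\Red_\mu$. The effective cone is polyhedral and coincides with the nef cone.
\end{proposition}

\begin{proof}
The sets $W^\mu$, with $\mu$ in a chamber, cover the set $W^\circ$ of points with finite stabilizer. Their geometric quotients glue to a morphism $q:W^\circ\to\Red$. By \eqref{eq:nofix}, $W\setminus W^\circ$ contains no divisors. Choose rational functions $\phi_\mu$ of weight $\mu\in\Lambda$, multiplicatively in~$\mu$. Let $D(\mu)$ be the largest $\QQ$-divisor on $\Red$ with $q^*D(\mu)\le\divi\phi_\mu$. It is supported on a fixed finite set of prime divisors, its coefficients are minima of linear functions of~$\mu$, and
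$$A_\mu=\mathrm H^0(\Red,D(\mu))\,\phi_\mu.$$
Let $\delta(\mu)$ be its class, extended to $\Lambda_\RR$. The description of $\Cone$ follows.

Since $A$ is factorial, for any divisor $D$ on $\Red$ the pull-back $q^*D$ is the divisor of a rational function of some weight~$\lambda$. Then $\delta(\mu+t\lambda)=\delta(\mu)+t[D]$ for all $\mu$ and~$t$. Hence $\rho$ is finite, and there is a linear map $s:\Pic(\Red)_\RR\to\Lambda_\RR$ with $\delta(\mu+s(\ell))=\delta(\mu)+\ell$. Take for $\varepsilon$ the projection modulo the image of~$s$.

Let $\mu\in\Cone$ be rational. It lies in the closure of a chamber, so every point of $\Red$ is $q(w)$ for some $w\in W^\circ\cap W^\mu$. An element of $A_{n\mu}$ not vanishing at $w$ gives a section of $nD(\mu)$ not vanishing at~$q(w)$. So $\delta(\mu)$ is semiample. The effective cone $s^{-1}(\Cone)$ is thus polyhedral, contains the ample cone, and lies in the nef cone.
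\end{proof}

\begin{proposition}\label{p:wall}
Suppose that $F/K_F$ is $\approx$ an open subset of a Euclidean space.

\textup{(i)} If $\mu$ lies in a chamber, then $\Red_\mu$ is smooth.

\textup{(ii)} If $\mu$ lies in a wall of the chamber of $\mu'$, then each fiber of $\Red_{\mu'}\to\Red_\mu$ is finite or an irreducible rational curve. Curves occur only for $\mu\in\partial\Cone$.
\end{proposition}

\begin{proof}
We may take $\mu$ rational. Let $P_\mu\subseteq M_F$ be the corresponding parabolic subgroup, with Levi subgroup $M_\mu$ and compact form $K_\mu\subset M_\mu$. Then $\Red_\mu$ is a GIT quotient of $F\times M_F/P_\mu$ by~$M_F$. By \ref{ss:KN}, the closed orbit over a given point of $\Red_\mu$ contains a point $x=(y,eP_\mu)$ with $\Phi_F(y)=-\mu$. The stabilizer $K_y$ of $y$ in $K_F$ lies in $K_\mu$, and the stabilizer $J$ of $x$ in $M_F$ is its complexification.

Let $N$ be the slice representation of $J$ at~$x$, and $\Null\subseteq N$ its null cone. By Luna's slice theorem, $\Red_\mu$ is locally $N\git J$. Also, the fiber in (ii) is the image of a $J$-stable open subset of $\Null\times P_\mu/B$ under a $J$-invariant morphism. The real $K_y$-modules $T_yF\oplus\kk_F/\kk_\mu$ and $(\kk_F/\kk_y)^{\oplus2}\oplus N$ are isomorphic, so the slice representation for the action of $K_F$ at $y$ is
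$$E=\kk_\mu/\kk_y\oplus N.$$
By assumption, $E/K_y$ is a PL manifold. After conjugation in $K_\mu$, the stabilizer $\ttt_y$ is a Cartan subalgebra of~$J$. Since $x$ is semistable, $\mu$ vanishes on $\ttt_y$. So $\ttt_y=0$ in case (i), and in case (ii) it is either zero or the annihilator of the wall.

(i) Here $J\subset T$ is finite and $E/K_y=\RR^r\times N/J$. Removing a subpolyhedron of codimension at least three from a ball leaves it simply connected. So the smooth locus of $N/J$ has trivial local fundamental group at the origin. This group is the quotient of $J$ by the subgroup generated by reflections~\cite{Prill}. Hence $N/J$ is smooth.

(ii) We start with an observation. Let a compact group $\Gamma$ act linearly on $E'=(E')^{\Gamma^\circ}\oplus E_1$ so that $E'/\Gamma$ is a manifold. Assume that $\Gamma^\circ$ is a circle or $\SU_2$ and has finite stabilizers on $E_1\setminus0$, and write $\dim E_1=2n$ or $4n$, respectively. Then
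\begin{equation}\label{eq:n}
n\le3,\quad\text{and $n\le2$ unless $\Gamma^\circ$ is a non-central circle.}
\end{equation}
Indeed, by the Gysin sequence the quotient of the unit sphere of $E_1$ by $\Gamma^\circ$ has rational cohomology $\QQ[z]/(z^n)$. So for $n\ge2$ the local cohomology of $E'/\Gamma^\circ$ at the origin has a basis $uz,\dots,uz^{n-1}$, where $u$ accounts for $(E')^{\Gamma^\circ}$ and the radial direction. Its $\Gamma$-invariant part must be spanned by $uz^{n-1}$. But $\Gamma$ fixes $z^2$, and it fixes $z$ unless it inverts the circle. This proves~\eqref{eq:n}.

Suppose that $\mu$ is regular, so that $P_\mu=B$ and $J\subseteq T$. If $J$ is finite, then $\Null=0$. Otherwise $J^\circ$ has at most two nonzero weights on $N$, counted with multiplicity. Then the fiber is finite, unless there are two weights of the same sign. In that case $\Null$ is a plane, and the fiber is a point or an irreducible rational curve. Moreover $\dim N\git J=\dim N-2$ is then less than the codimension $c$ of a general $J$-orbit, so $\mu\in\partial\Cone$.

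Suppose that $\mu$ is orthogonal to a simple root. Then $\mu\in\partial\Cone$ and $P_\mu/B=\PP^1$. The group $J^\circ$ is trivial, or a maximal torus of $[M_\mu,M_\mu]$, or all of $[M_\mu,M_\mu]$. In the first case $\Null=0$, and the claim is clear.

In the second case $\kk_\mu/\kk_y$ contributes $1$ to~$n$. By \eqref{eq:n}, either $J^\circ$ has at most one nonzero weight on $N$, or it has two opposite weights interchanged by~$J$. So $J$ permutes the components of $\Null\times\PP^1$ transitively. They are rational of dimension at most two, and $J^\circ$ acts on them nontrivially. The claim follows.

In the third case let $N_+\subseteq N$ be the sum of the positive weight spaces, of dimension~$p$. If the nontrivial part of $N$ has a nonzero vector of weight zero, apply \eqref{eq:n} to the slice representation of $K_y$ at this vector, to get $2p-1\le3$. Otherwise apply \eqref{eq:n} to $E$, with $n=p$. In both cases $p\le2$. Now $\Null=J^\circ N_+$, and $J^\circ(N_+\times\{\infty\})$ is dense in $\Null\times\PP^1$ for a suitable torus-fixed point $\infty\in\PP^1$. So the fiber is dominated by $N_+$ through a torus-invariant rational map, and the claim follows again.
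\end{proof}

We shall use the following characterization, due to Occhetta, Sol\'a Conde, Watanabe and Wi\'sniewski (\cite{OSWW}, \cite[Thm.\,A.1]{OSW}): \emph{a smooth projective variety of Picard number $\rho$, which has $\rho$ elementary contractions that are smooth $\PP^1$-fibrations with linearly independent fiber classes, is a complete flag variety.}

\begin{proof}[Proof of Theorem~\ref{t:crit}]
\eqref{i:flag}$\Rightarrow$\eqref{i:cone}. Each inner quotient is homogeneous under a connected group, so a projective birational morphism from it cannot contract a curve. Hence $\Red_{\mu'}\to\Red_\mu$ is an isomorphism for interior~$\mu$, and Proposition~\ref{p:Pic} applies. Write $\Red=K^\natural/T^\natural\times\CC^n$, where $T^\natural$ is a maximal torus of a compact semisimple group~$K^\natural$. The nef cone of $\Red$ is the dominant chamber in $(\ttt^\natural)^*$. The morphism defined by a dominant weight is the projection onto the product of its coadjoint orbit and~$\CC^n$. We refine the arrangement so that $\delta$ is linear on its cells.

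Define $\sigma:\Cone\times\Red\to W/\Tc$ by sending $(\mu,x)$ to the point of $\Phi^{-1}(\mu)/\Tc$ with the same image in $\Red_\mu$ as~$x$. This is a semialgebraic surjection. Its graph is closed. Indeed, if points $(\mu_i,x_i,w_i)$ of the graph converge to $(\mu,x,w)$, then for large $i$ the closure of the cell of $\mu_i$ contains~$\mu$. So $x_i$ and $w_i$ have the same image in $\Red_\mu$, and so do $x$ and~$w$. The source and the target of $\sigma$ are proper over $\Cone\times\Red_0$. Hence $\sigma$ is continuous and proper.

By Proposition~\ref{p:Pic}, $\sigma$ has the same fibers as the proper surjection
$$\Cone\times\Red\longrightarrow\RR^{r-\rho}\times(\kk^\natural)^*\times\CC^n,\qquad(\mu,kT^\natural,z)\longmapsto\bigl(\varepsilon(\mu),\,k\cdot\delta(\mu),\,z\bigr).$$
Thus $F/K_F\approx\RR^{2c+r}$. By Proposition~\ref{p:split}, $X/K\times\RR^m\approx\RR^{2c+r}\times\RR^m_{\ge0}$, and cancellation gives~\eqref{i:cone}. If $X$ is homogeneous, then cancellation in \eqref{eq:slice} gives $X^\flat/K^\flat\approx\RR^{|S|+2c}$. The last assertion now follows from Theorem~\ref{t:main}.

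\eqref{i:cone}$\Rightarrow$\eqref{i:flag}. By Proposition~\ref{p:split}, $F/K_F$ is $\approx$ an open subset of $X/K$ and has no boundary. So Proposition~\ref{p:wall} applies. By Zariski's main theorem, crossing an interior wall does not change the quotient. Hence Proposition~\ref{p:Pic} applies as well, and all inner quotients equal~$\Red$.

The cone of complete curves of $\Red$ is dual to the nef cone. Its extremal rays are therefore contracted by morphisms $\pi_j:\Red\to\Red_\mu$ with $\mu$ in walls on $\partial\Cone$. These morphisms are not birational, because $\delta(\mu)$ lies on the boundary of the effective cone. By Proposition~\ref{p:wall}, all their fibers are irreducible rational curves. In particular, the canonical class is negative on the rays. Such a contraction of a smooth variety is a conic bundle over a smooth base (\cite{Ando}, \cite[\S4]{AW}). Its discriminant divisor is empty: the preimage of a general curve meeting this divisor would be a smooth surface, on which singular conics are reducible. So each $\pi_j$ is a smooth $\PP^1$-fibration.

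Call two points of $\Red$ equivalent if they are joined by a chain of fibers of the~$\pi_j$. Starting from a point and applying the operations $\pi_j^{-1}\pi_j$ cyclically, we get an increasing sequence of irreducible projective varieties. After a bounded number of steps it reaches the equivalence class~$C$. The local flows of holomorphic vector fields tangent to the fibers of the $\pi_j$ preserve $C$ and are transitive on it, so $C$ is smooth. The fiber classes span the space of curves on $C$ modulo numerical equivalence \cite[IV.3.13]{Kollar}. By the characterization above, $C$ is a complete flag variety, and the $\pi_j$ induce all its elementary contractions. Its Cartan matrix consists of the degrees of the relative tangent bundles of the $\pi_j$ on the fibers. So it does not depend on~$C$.

As on any flag variety, the vertical vector fields and their iterated brackets span the tangent spaces of~$C$. Thus the classes are the leaves of a regular holomorphic foliation. They are compact and simply connected, so by Reeb stability they are the fibers of a proper holomorphic submersion. The equivalence relation is therefore a smooth projective family over~$\Red$, and defines a morphism from $\Red$ to a Hilbert scheme whose fibers are the classes. This morphism contracts all extremal rays, hence all complete curves. So the classes are the fibers of $\Red\to\Red_0$. Since $\Red_0$ is normal, it coincides with the space of leaves. Thus $\Red_0$ is smooth and $\Red\to\Red_0$ is a flag bundle.

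Finally, the homotheties of $V$ induce a $\CC^\times$-action on this bundle, and $\CC[\Red_0]$ is positively graded. So $\Red_0$ is an affine space. Consider the variety of isomorphisms from the central fiber to the fibers of the bundle. It is smooth and affine over $\Red_0$, and $\CC^\times$ acts on it by conjugation, fixing the identity. By smoothness there is an equivariant formal section through the identity. It is polynomial, because the grading is positive. Hence the bundle is trivial.
\end{proof}

\subsection{}

In complexity one the criterion always holds.

\begin{theorem}\label{t:one}
\textup{(i)} If $X$ is a homogeneous variety of complexity one, then
$$X/K\approx\Val_X\times\RR^{|S|+2}.$$

\textup{(ii)} If $X$ is any smooth $G$-variety of complexity at most one, then $X/K$ is a topological manifold with (possibly empty) boundary.
\end{theorem}

\begin{proof}
Consider a homogeneous vector bundle of complexity at most one. An inner quotient is a point or a normal unirational curve, projective with connected fibers over $V\git R$. The latter is a normal affine cone of dimension at most one, hence a point or a line. So the quotient is a point, $\PP^1$, or~$\CC$, and Theorem~\ref{t:crit} applies. This gives~(i).

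For (ii), let $x\in X$ and let $X'$ be the normal bundle of the orbit $Gx$. It has the same complexity as~$X$ \cite{Pan}. So $X'/K$ is a Euclidean space or a half-space. The slice representations at $x$ for the actions of $K$ on $X$ and $X'$ are isomorphic. Hence the two orbit spaces are homeomorphic near the image of~$x$.
\end{proof}

\begin{remark}
Part (i) can be stated in terms of the whole cone $\Cen_X$. This cone is cosimplicial and each free root defines a facet of it, so $\Cen_X\simeq\Val_X\times\RR_{\ge0}^{|S|}$. Hence $X/K$ is homeomorphic to the space obtained from $\Cen_X\times\PP^1$ by collapsing $\{\nu\}\times\PP^1$ to a point whenever $\nu$ vanishes on a free root.
\end{remark}

\section{Examples}\label{s:ex}

\begin{example}\label{e:sharp}
Let $G=\SL_2^{c+1}$, and let $H\simeq\CC^\times$ be a maximal torus of the diagonal~$\SL_2$. The complexity of $X$ is~$c$. By the proof of Proposition~\ref{p:KN}(i), $X/K$ is the quotient of $\RR^c\oplus\CC^{c+1}$ by a circle acting by scalars on the second summand. This is the product of $\RR^c$ and the cone over~$\PP^c$. It is a half-line for $c=0$ and $\RR^4$ for $c=1$. For $c\ge2$ its local homology at the origin shows that it is not a topological manifold, with or without boundary. So the bound on the complexity in Theorem~\ref{t:one} cannot be raised.
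\end{example}

\begin{example}
Let $X=\SL_2^n/\SL_2$, with the diagonal embedding. For $n=3$ this is the spherical variety studied in \cite{BHHK} and~\cite{Tim}, and $X/K$ is a half-space. For $n\ge4$ all simple roots are free and $\Val_X=0$, so the boundary disappears. For $n=4$ the complexity is one and $X/K\approx\RR^6$. For $n\ge5$ the inner quotients of $(\PP^1)^n$ by $\SL_2$ include $\PP^{n-3}$, so the conditions of Theorem~\ref{t:crit} fail.
\end{example}

\begin{example}
Let $X=\SO_{n+k}/\SO_n$, with $n>k\ge2$, be the variety of orthonormal $k$-frames in $\CC^{n+k}$. Pairing a frame with a basis of the $B$-stable isotropic $k$-plane gives a $k\times k$ matrix. The unipotent radical of the stabilizer of this plane acts simply transitively on the frames with a given invertible matrix. It follows that $c=k(k-1)/2$, the free roots are the first $k-1$ simple roots, and the core is $\PGL_k$ acting on itself. The cone $\Val_X$ is a half-line. Theorem~\ref{t:main} gives
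$$X/K\approx\RR_{\ge0}\times\RR^{k^2-1}.$$
This agrees with a direct computation: $X/K$ is the quotient of $\bigwedge^2\RR^k\oplus(\RR^n)^k$ by $\SO_n(\RR)$, which is the product of $\bigwedge^2\RR^k$ and the cone of positive semidefinite $k\times k$ matrices. So the conditions of Theorem~\ref{t:crit} can hold in arbitrarily large complexity.
\end{example}

\end{document}
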